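# The Gaussier–Sukhov estimate of the Kobayashi–Royden metric from two mean value formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the Gaussier–Sukhov lower bound for the Kobayashi–Royden metric of a strictly pseudoconvex domain in an almost complex manifold. The only analytic tools are the Jensen and Cauchy–Pompeiu formulas in the unit disc. The proof uses no scaling of the almost complex structure, no localization, no singular plurisubharmonic functions and no elliptic $L^p$ theory.

## 1. Introduction

Let $(M,J)$ be a smooth almost complex manifold, and let $\|\cdot\|$ be the norm of any Riemannian metric on $M$. Let $\mathbb D$ be the unit disc, with coordinate $\zeta=x+iy$. A smooth map $f:\mathbb D\to M$ is *$J$-holomorphic* if $f_y=Jf_x$. The Kobayashi–Royden metric of a domain $D\subset M$ is
$$
K_{(D,J)}(p,v)=\inf\{\alpha>0:\ \exists\, f:\mathbb D\to D\ \ J\text{-holomorphic},\ f(0)=p,\ f_x(0)=v/\alpha\}.
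$$
The *Levi form* of a real $C^2$ function $\phi$ is the quadratic form
$$
L\phi(v)=-d(d\phi\circ J)(v,Jv).
$$
The function $\phi$ is *strictly $J$-plurisubharmonic* if $L\phi$ is positive definite.

**Theorem** (Gaussier–Sukhov [GS1, Theorem 1]). *Let $D=\{\rho<0\}$ be a relatively compact domain in $(M,J)$, where $\rho$ is a $C^2$ defining function that is strictly $J$-plurisubharmonic in a neighborhood of $\overline D$. Then there is $c>0$ such that*
$$
K_{(D,J)}(p,v)\ \ge\ c\left[\frac{|\partial_J\rho(p)(v-iJv)|^2}{|\rho(p)|^2}+\frac{\|v\|^2}{|\rho(p)|}\right]^{1/2}
$$
*for all $p\in D$ and $v\in T_pM$.*

Here $\partial_J\rho$ is the $(1,0)$-part of $d\rho$. It agrees with $d\rho$ on the $(1,0)$-vector $v-iJv$, so
$$
|\partial_J\rho(v-iJv)|^2=d\rho(v)^2+d\rho(Jv)^2. \tag{1}
$$

### Previous proofs

For domains in $\mathbb C^n$ the estimate goes back to Graham [G]. I know of two approaches in the almost complex case.

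Gaussier and Sukhov [GS1] first localize the metric by Sibony's method, using Chirka's plurisubharmonic function $\log|z|+A|z|$. They then argue by contradiction, using nonisotropic dilations in adapted coordinates. Real dimension four and higher dimensions are treated separately. Sharper estimates in dimension four were later obtained by Bertrand [Be].

Ivashkovich and Rosay [IR] estimate the discs directly in their proof of complete hyperbolicity, and need only $J\in C^1$. Theirs is the simplest earlier argument I know. It has three parts:

1. Discs are localized near a boundary point by means of auxiliary plurisubharmonic functions.
2. A gradient estimate is applied to discs with small image [IR, Lemma 1.5]. This estimate rests on rescaling $J$, the $L^p$ theory of singular integrals and an elliptic bootstrap.
3. A Schwarz-type lemma for $\rho\circ f$ bounds the normal derivative.

Recent work on the analogous problem for conformal harmonic discs still follows their approach [DF, GS2].

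### What is new

The contribution is the proof. We reduce the theorem, by compactness alone, to one lemma about functions on the unit disc (§2), and prove that lemma from scratch. Parts 1 and 2 above are no longer needed. All dimensions, and all points of $D$ whether near the boundary or not, are handled at once.

Localization is avoided as follows. We maximize the derivative of the disc divided by $\sqrt{|\rho\circ f|}$. If this maximum $S$ is large, a definite amount of energy lies in a disc of radius about $1/S$. Jensen's formula counts that energy with weight $\log S$, and this bounds $S$. The image of the disc does not have to be small.

Several ingredients are borrowed. Maximizing a weighted gradient is a classical device for the inequality $|\Delta F|\le A|\nabla F|^2$ (Heinz [H]), and recentering by an automorphism is as in Brody's lemma [Br]. Deducing the normal estimate from a bound on $\Delta(\rho\circ f)$ is the idea of [IR]. Circle means of $-\rho\circ f$ are also used for normal estimates in $\mathbb C^n$ by Edigarian [E]. No result of these papers is assumed.

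## 2. A lemma on the unit disc

Write $\zeta=te^{i\theta}$, and let $\langle h\rangle_t$ be the mean of $h$ over the circle $|\zeta|=t$. For $h$ with values in $\mathbb R^N$ put $\nabla h=h_x+ih_y\in\mathbb C^N$, so that $|\nabla h|^2=|h_x|^2+|h_y|^2$.

In polar coordinates,
$$
t\,\Delta h=\partial_t(t\,\partial_t h)+t^{-1}\partial_\theta^2h,
\qquad
e^{i\theta}\Delta h=(\partial_t-it^{-1}\partial_\theta)\nabla h .
$$
Average these identities in $\theta$ and integrate in $t$. For $h$ of class $C^2$ near $\overline{\mathbb D}$ and $0<r\le1$, this gives the formulas of Jensen and Cauchy–Pompeiu:
$$
h(0)=\langle h\rangle_r-\int_0^r\langle\Delta h\rangle_t\;t\log\frac rt\,dt, \tag{J}
$$
$$
\nabla h(0)=\langle\nabla h\rangle_r-\int_0^r\langle e^{i\theta}\Delta h\rangle_t\,dt. \tag{P}
$$

**Lemma.** *Let $A\ge1$ and $B=e^{128A^2}$. Let $F$, with values in $\mathbb R^N$, and $w$, real valued, be $C^2$ near $\overline{\mathbb D}$. Suppose that on $\overline{\mathbb D}$ we have $0<w\le1$ and*
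$$
|\nabla F|^2\le-\Delta w\le A|\nabla F|^2,\qquad |\Delta F|\le A|\nabla F|^2. \tag{2}
$$
*Then*
$$
|\nabla F(0)|^2\le B^2\,w(0),\qquad |\nabla w(0)|\le(4+AB^2)\,w(0).
$$

*Proof.* Since $w>0$ and $-\Delta w\ge0$, formula (J) gives
$$
\langle w\rangle_t\le w(0)\quad(0<t\le1),
\qquad
\int_0^1\langle-\Delta w\rangle_t\;t\log\frac1t\,dt\le w(0). \tag{3}
$$
Put
$$
S=\max_{\overline{\mathbb D}}\ (1-|\zeta|^2)\,\frac{|\nabla F|}{\sqrt w}.
$$
For $|\zeta|\le\frac12$ we have $|\nabla F|^2\le2S^2w$. By (2), both $|\Delta F|$ and $|\Delta w|$ are at most $2AS^2w$ there. So (P) and the first inequality in (3) give, for both $h=F$ and $h=w$,
$$
|\nabla h(0)-\langle\nabla h\rangle_t|\le 2AS^2\,w(0)\,t\qquad(0<t\le\tfrac12). \tag{4}
$$

*Step 1: $S\le B$.* We may assume $S\ge1$, so the maximum is attained in the open disc. Compose $F$ and $w$ with an automorphism $\varphi$ of $\mathbb D$. This preserves (2), since every term acquires the factor $|\varphi'|^2$. It also preserves $S$, since $(1-|\zeta|^2)|\varphi'|=1-|\varphi|^2$. In this step we may therefore assume that the maximum is attained at $0$. With $\delta=w(0)$, this means $|\nabla F(0)|=S\sqrt\delta$.

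Let $r=1/(4AS)\le\frac14$. For $t\le r$, the right side of (4) is at most $\frac12S\delta\le\frac12S\sqrt\delta$. Hence $|\langle\nabla F\rangle_t|\ge\frac12S\sqrt\delta$. By (2) and the Cauchy–Schwarz inequality,
$$
\langle-\Delta w\rangle_t\ \ge\ \langle|\nabla F|^2\rangle_t\ \ge\ \tfrac14S^2\delta\qquad(0<t\le r).
$$
Inserting this in the second inequality in (3), we get
$$
\delta\ \ge\ \frac{S^2\delta}{4}\int_0^r t\log\frac1t\,dt
\ \ge\ \frac{S^2\delta\,r^2}{8}\log\frac1r
\ =\ \frac{\delta\,\log(4AS)}{128A^2}.
$$
Thus $S\le B$. This implies the first assertion.

*Step 2: the bound for $\nabla w(0)$.* Return to the original pair $F,w$. By (4) and Step 1, each circle mean $\langle\nabla w\rangle_t$ with $t\le\frac12$ lies within $AB^2w(0)$ of $\nabla w(0)$. The same is then true of the area mean $m$ of $\nabla w$ over $\{|\zeta|<\frac12\}$, which is an average of these circle means. By the divergence theorem and (3),
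$$
|m|=4\,|\langle e^{i\theta}w\rangle_{1/2}|\le4\langle w\rangle_{1/2}\le4w(0).
$$
Hence $|\nabla w(0)|\le(4+AB^2)w(0)$. ∎

## 3. Proof of the theorem

**The Levi form along a disc.** Let $f$ be $J$-holomorphic, let $\phi$ be $C^2$, and put $h=\phi\circ f$. Since $Jf_x=f_y$ and $Jf_y=-f_x$,
$$
f^*(-d\phi\circ J)=-h_y\,dx+h_x\,dy.
$$
Applying $d$ gives the standard identity
$$
\Delta(\phi\circ f)=L\phi(f_x). \tag{5}
$$
For vector-valued $\phi$ we read it componentwise.

**Choice of constants.** Take a smooth map $\Phi:M\to\mathbb R^N$ whose differential is injective at every point of $\overline D$. For example, let $\Phi=(\chi_1z_1,\dots,\chi_kz_k)$. Here each $z_j$ is a chart, $\chi_j$ is a cutoff function supported in its domain, and the interiors of the sets $\{\chi_j=1\}$ cover $\overline D$. Put
$$
Q(v)=|d\Phi(v)|^2+|d\Phi(Jv)|^2 .
$$
Both $Q$ and $L\rho$ are continuous positive definite quadratic forms over the compact set $\overline D$.

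Multiplying $\rho$ by a positive constant affects only the value of $c$, so we may assume $\rho\ge-1$ on $\overline D$. After multiplying $\Phi$ by a small positive constant, we have $Q\le L\rho$ over $\overline D$. By compactness there is then $A\ge1$ such that, for all tangent vectors $v$ at points of $\overline D$,
$$
Q(v)\le L\rho(v)\le AQ(v),\qquad |L\Phi(v)|\le AQ(v),\qquad \|v\|^2\le AQ(v). \tag{6}
$$

**The estimate.** Let $f:\mathbb D\to D$ be $J$-holomorphic, with $f(0)=p$ and $f_x(0)=v/\alpha$. Fix $0<s<1$ and put
$$
g(\zeta)=f(s\zeta),\qquad F=\Phi\circ g,\qquad w=-\rho\circ g .
$$
The functions $F$ and $w$ are $C^2$ near $\overline{\mathbb D}$, and $0<w\le1$. By (5) and $g_y=Jg_x$,
$$
|\nabla F|^2=Q(g_x),\qquad -\Delta w=L\rho(g_x),\qquad \Delta F=L\Phi(g_x).
$$
So (6) implies (2), and the Lemma applies. Since $w(0)=|\rho(p)|$ and $g_x(0)=sv/\alpha$, it gives
$$
\frac{s^2}{\alpha^2}\,Q(v)\le B^2|\rho(p)|,
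\qquad
\frac{s^2}{\alpha^2}\,\bigl(d\rho(v)^2+d\rho(Jv)^2\bigr)\le(4+AB^2)^2|\rho(p)|^2 .
$$
Let $s\to1$, and use (1) and $\|v\|^2\le AQ(v)$. We obtain
$$
\frac{|\partial_J\rho(p)(v-iJv)|^2}{|\rho(p)|^2}+\frac{\|v\|^2}{|\rho(p)|}
\ \le\ \bigl((4+AB^2)^2+AB^2\bigr)\,\alpha^2 .
$$
Taking the infimum over $\alpha$ proves the theorem, with $c=\bigl((4+AB^2)^2+AB^2\bigr)^{-1/2}$ for the normalized $\rho$. ∎

## 4. Remarks

These remarks are not needed for the theorem.

**1. Structures of class $C^1$.** The proof also works for $J\in C^1$ and discs of class $C^1$, the regularity treated in [IR]. For a $C^1$ form $\beta$ and a $C^1$ map $f$, the identity $d(f^*\beta)=f^*d\beta$ holds in the sense of distributions, as one sees by approximating $f$ locally in $C^1$. Hence (5) holds in that sense (compare [IR, Lemma 1.2]), and $F$ and $w$ are $C^1$ with continuous distributional Laplacians. By mollification, such functions satisfy (J), (P) and $\Delta(h\circ\varphi)=|\varphi'|^2(\Delta h)\circ\varphi$. The Lemma uses second derivatives in no other way.

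**2. Complete hyperbolicity.** The theorem and (1) give $|d\log(-\rho)(v)|\le c^{-1}K_{(D,J)}(p,v)$. Integrating along paths shows that the Kobayashi ball of radius $R$ about $p$ lies in the compact set $\{q\in D:\rho(q)\le e^{-R/c}\rho(p)\}$. Thus $D$ is complete hyperbolic. In a chart $z$ in which $J$ is standard at the origin, $|z|^2-\varepsilon^2$ is strictly $J$-plurisubharmonic near the origin. So every point of $M$ has a basis of complete hyperbolic neighborhoods, which is [GS1, Corollary 1].

**3. Scope.** Both [GS1, Remark 1] and [IR] also give a local variant, at one strictly pseudoconvex boundary point of an otherwise arbitrary domain. Our argument estimates the discs that stay near such a point. Reducing to those discs requires a localization lemma, which we do not reprove.
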